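# The generic alignment conjecture is false in every dimension $n\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shvydkoy conjectured that almost every solution of the Cucker–Smale system on the torus aligns, even when communication is purely local. He also made the weaker conjecture that almost every solution forms at most $2n$ clusters. We disprove both conjectures in every dimension $n\ge3$, using explicit smooth radially decreasing kernels. A set of initial data of positive Lebesgue measure can converge to arbitrarily many clusters with distinct velocities. The same holds for the Motsch–Tadmor model.

## 1. Introduction

Consider $N$ agents on $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$ obeying
$$\dot x_i=v_i,\qquad \varrho_i\,\dot v_i=\sum_{j=1}^N\phi(|x_i-x_j|)(v_j-v_i).\tag{1}$$
The choice $\varrho_i=N$ is the Cucker–Smale model [1]. The choice $\varrho_i=\sum_{j=1}^N\phi(|x_i-x_j|)$ is the Motsch–Tadmor model [5]. A solution *aligns* if $\max_{i,j}|v_i-v_j|\to0$.

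Long-range communication forces alignment [1, 3, 5]. A central question is whether local communication, $\operatorname{supp}\phi=[0,r_0]$, does so on the torus.

**Known results.** On the circle every Cucker–Smale solution aligns, by Dietert and Shvydkoy [2]. In higher dimensions, the alignment theorems for (1) and its hydrodynamic versions assume connectivity, strong coupling, or bounds on the density [4, 6, 9]. This includes the local-kernel theorem of Shvydkoy and Teolis [8] for their adaptive-strength model, which combines features of both models above.

The obstruction is the existence of *locked states*, in which clusters travel with different velocities and never meet. Their relative velocities must have rationally dependent coordinates, so locked states form a null set. This led Shvydkoy [7] to two conjectures for the Cucker–Smale model with a $C^1$, radially decreasing, local kernel.

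* **Generic Alignment Conjecture.** Almost every initial datum gives a solution that aligns.
* **Clustering Conjecture.** Almost every initial datum gives a solution with at most $2n$ limiting velocities.

He proved that almost every solution contains a pair of agents that align, which settles the case $N=2$. He also proved generic alignment for a sticky-particle version of the model. To our knowledge these were the strongest results on either conjecture.

**The new result.** For $\beta>0$ let
$$\phi(r)=\exp\big(-(1-r^2/r_0^2)^{-\beta}\big)\quad(r<r_0),\qquad \phi(r)=0\quad(r\ge r_0).\tag{2}$$
The case $\beta=1$ is the standard bump function.

**Theorem 1.** *Let $K\ge4$ be even. Suppose that either $n\ge4$ and $\beta>0$, or $n=3$ and $\beta=1/\log_2K$. Then for every sufficiently small $r_0$, and every $N$ sufficiently large depending on $r_0$, the following holds for both models in (1) with the kernel (2). There is a set of positive Lebesgue measure in $\mathbb T^{nN}\times\mathbb R^{nN}$ of initial data for which all velocities converge and their limits take exactly $K+1$ distinct values.*

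Both conjectures therefore fail for every $n\ge3$. For example, on $\mathbb T^3$ the exponent $\beta=1/2$ gives five clusters and $\beta=1/3$ gives nine. We do not settle $n=2$, or $n=3$ with general $\beta$.

**The mechanism.** Certain locked states attract a set of positive measure. The clusters graze one another at the edge of the communication range, and each grazing contact corrects the resonance of other pairs of clusters. One cluster is flexible: its parts are joined by links whose strength decays like $1/t$. We design these links to act as a stabilizing feedback controller.

Sections 2 and 3 construct a stable equilibrium of a limiting system in the time $s=\log t$. Sections 4–6 transfer it to (1). We borrow three classical ideas: polynomial pole placement [10], linear singular perturbation [11], and averaging with exclusion of resonances [12]. The forms we need are proved below.

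## 2. The limiting network

There are $K+1$ *groups*, named $*,1,\dots,K$. Each group other than $K$ consists of one *body*, with the same name. Group $K$ consists of two bodies $h,o$ and finitely many bodies called *relays*.

A *contact* is one of the following ordered pairs $e=(a,b)$ of bodies:

* the *stack lanes* $(h,1),(1,2),\dots,(K-2,K-1),(K-1,o)$, all with the same normal $k$;
* the *side lanes* $(j,*)$ with normal $k_j$ for $1\le j<K$, and $(h,*)$ with normal $k_K$;
* the *bonds*, each with its own normal $\gamma_e$: the main bond $(h,o)$, and $(h,l),(l,o)$ for every relay $l$.

We write $k_e$ for the normal of a lane $e$, and assume that $k,k_j$ are linearly independent for each $j$.

Let $\mathcal R$ be the space of families $(w_a)$ of vectors in $\mathbb R^n$ that are constant on each group and satisfy $k_e\cdot(w_a-w_b)=0$ for every lane. On families constant on groups, the lanes impose exactly $2K-1$ independent conditions. Hence $\mathcal R$ depends smoothly on the normals.

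Fix $U\in\mathcal R$ and masses $m_a$. The *network system* has as unknowns lane strengths $A_e>0$, bond strengths $\Lambda_e>0$, and a family $w$ modulo $\mathcal R$:
$$(\log A_e)'=2+k_e\cdot(w_a-w_b),\qquad(\log\Lambda_e)'=1+\gamma_e\cdot(w_a-w_b),\qquad w'=w+\mathcal G,\tag{3}$$
$$m_a\mathcal G_a=\sum_{\text{lanes}}A_e(U_b-U_a)+\sum_{\text{bonds}}\Lambda_e(w_b-w_a).$$
The sums run over the contacts containing $a$, and $b$ is the other body of the contact. Multiplying all masses and strengths by a common factor does not change (3).

We call a polynomial, a matrix or an equilibrium *stable* if all its roots or eigenvalues have negative real part. By the implicit function theorem, a stable equilibrium persists under small changes of the normals, of $U\in\mathcal R$, and of the numbers $1/m_a$. This includes perturbation from $1/m_*=0$.

**Proposition 2.** *Suppose $n\ge4$ and $\kappa>0$, or $n=3$ and $\kappa=2K$. There is a network with finite positive masses such that:*

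1. *the $K+1$ group velocities in $U$ are distinct;*
2. *$k,k_1,\dots,k_K$ are unit vectors proportional to integer vectors, and any three of them are linearly independent;*
3. *$|\gamma_e|=1/\kappa$ for every bond;*
4. *the system (3) has a stable equilibrium.*

## 3. Proof of Proposition 2

Notation introduced in this section is local to it. We begin in a three-dimensional vector space and regard the normals as covectors. The Euclidean structure is chosen in §3.4.

### 3.1. An equilibrium without relays

Let $\alpha$ be large, and let $\varepsilon>0$ be small depending on $\alpha$. Put
$$\alpha_j=\alpha+j,\qquad M=\alpha_K+\varepsilon\alpha,\qquad\theta=(1-\alpha)/M .$$
Take $U_*=0$ and $U_j=(\cos\frac{2\pi j}K,\sin\frac{2\pi j}K,1)$, with $U_0=U_K$. Define $k$ by $k\cdot U_j=1$ for $1\le j\le K$.

For $1\le j<K$, choose $k_j$ with $k_j\cdot U_j=k_j\cdot U_{j+1}=0$ and $k_j\cdot U_{j-1}>0$. The masses are
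$$m_j=k_j\cdot U_{j-1},\qquad m_h=\varepsilon,\qquad m_o=1,\qquad m_*=\infty .$$
From now on, coordinates $x=(x^1,x^2,x^3)$ refer to the basis
$$E_1=-2U_K,\qquad E_2=\tfrac2M(U_1-U_K),\qquad E_3=\tfrac{2\varepsilon}M(U_K-U_{K-1}).$$
Thus $k\cdot x=-2x^1$. Define
$$k_K\cdot x=2(1+\varepsilon\theta)x^2-2\varepsilon\theta x^3,$$
$$Y_0\cdot x=\frac{x^1}K,\qquad Y_1\cdot x=\frac{x^2-x^1}K,\qquad Y_2\cdot x=\frac{x^3-x^1}K .$$
Then $U\in\mathcal R$.

Give every stack lane strength $2$, the lane $(j,*)$ strength $2\alpha_jm_j$, and the lane $(h,*)$ strength $2M$. Give the main bond strength $\Lambda_0=\alpha_K/K$. Let $\xi=K(1,1,1)$ and take $w=c$, where
$$c_*=0,\qquad c_j=2\alpha_jU_j-\tfrac2{m_j}(U_{j-1}-2U_j+U_{j+1}),$$
$$c_h=(-\alpha,-\alpha,\alpha_K/\varepsilon),\qquad c_o=c_h-\xi .$$
The lane forces on $h$ and $o$ are $M(1,1,0)$ and $-\frac M\varepsilon(0,0,1)$. Substitution gives $c+\mathcal G=0$. Moreover,
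$$k\cdot c_h=2\alpha,\qquad k\cdot c_j=2\alpha_j,\qquad k\cdot c_o=2\alpha_K,\qquad k_j\cdot c_j=k_K\cdot c_h=-2 .$$
So this is an equilibrium of (3) whenever the main bond has normal
$$\gamma_0=-Y_0+g,\qquad g\in\operatorname{span}(Y_1,Y_2).$$
Note that $Y_1\cdot\xi=Y_2\cdot\xi=Y_1\cdot c_h=0$, while $Y_2\cdot c_h\ne0$.

### 3.2. The linearization

Consider a linearized solution proportional to $e^{\sigma s}$, and put
$$\mu=\sigma(\sigma-1),\qquad T=1+\varepsilon K\sigma/M .$$
Let $\pi_1,\dots,\pi_K$ and $p_1,\dots,p_K$ be the perturbations of $\log A_e$ for the stack and side lanes, in the order listed. Write $p=p_K$. Let $z$ be the perturbation of $w_h-w_o$, and let $y_i=Y_i\cdot z$.

For now we treat the perturbation $u$ of $\log\Lambda_0$ as a free input. With $\varphi=y_0+u$, the bond force on $o$ has perturbation
$$F=\Lambda_0(z+u\xi)=\alpha_K(\varphi,\ \varphi+y_1,\ \varphi+y_2).$$
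The perturbations $f_a$ of $\mathcal G_a$ satisfy $f_*=0$ and
$$\begin{gathered}\varepsilon f_h=M(p,\pi_1,0)-F,\qquad f_o=F-\tfrac M\varepsilon(0,0,\pi_K),\\ k\cdot f_j=-2\alpha_jp_j,\qquad k_j\cdot f_j=2\pi_j.\end{gathered}\tag{4}$$
The equation $(\sigma-1)z=f_h-f_o$ becomes
$$Ty_1=\pi_1-p,\qquad Ty_2=\pi_K-p,\qquad K(\sigma-1)y_0=f_h^1-\alpha_K\varphi.\tag{5}$$

For every lane, $\mu$ times the perturbation of $\log A_e$ equals $k_e\cdot(f_a-f_b)$. The first $K-1$ side lanes give $\mu p_j=2\pi_j$. Set $\zeta_0=f_h^1$ and $\zeta_j=\alpha_jp_j$. The first $K-1$ stack lanes then give $\zeta_{j-1}=(1-\mu^2/4\alpha_j)\zeta_j$.

Write $\zeta=\zeta_{K-1}$ and
$$\Pi_1=\prod_{j=2}^{K-1}\Big(1-\frac{\mu^2}{4\alpha_j}\Big),\qquad\Pi=\Big(1-\frac{\mu^2}{4\alpha_1}\Big)\Pi_1,\qquad\Xi=\frac{\mu\,\Pi_1}{2\alpha_1}.$$
Then $f_h^1=\Pi\zeta$ and $\pi_1=\Xi\zeta$. By (4) and (5),
$$p=\Xi\zeta-Ty_1,\qquad\alpha_K\varphi=Mp-\varepsilon\Pi\zeta,\qquad f_h^2=\Pi\zeta+(\alpha+K\sigma)y_1.\tag{6}$$
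The two remaining lanes, $(h,*)$ and $(K-1,o)$, give
$$(\tfrac\mu2+\alpha-1)p=\Pi\zeta+(1+\varepsilon\theta)(\alpha+K\sigma)y_1+\theta\alpha_Ky_2,$$
$$(M-\tfrac\mu2)p=(1+\varepsilon\Pi)\zeta+\tfrac\mu2Ty_2 .$$
Eliminating $p$, we obtain
$$G_1\zeta=Jy_1+\theta\alpha_Ky_2,\qquad G_0\zeta=T\big[(M-\tfrac\mu2)y_1+\tfrac\mu2y_2\big],\tag{7}$$
where
$$G_1=\frac{\Pi_1}{2\alpha_1}(\mu-2)(\mu+\alpha_1),\qquad G_0=(M-\tfrac\mu2)\Xi-1-\varepsilon\Pi,$$
$$J=(1+\varepsilon\theta)(\alpha+K\sigma)+(\tfrac\mu2+\alpha-1)T .$$
The system (7) has the polynomial solution $(\zeta,y_1,y_2)=(TB,W_1,W_2)$, formed from its minors:
$$B=\theta\alpha_K(M-\tfrac\mu2)-\tfrac\mu2J,\qquad W_1=\theta\alpha_KG_0-\tfrac\mu2TG_1,\qquad W_2=(M-\tfrac\mu2)TG_1-JG_0 .$$
As polynomials in $\sigma$, we have $\deg W_1=4K-1$ and $\deg W_2\le4K-1$.

At $\mu=2$ the products telescope, giving $\Xi=1/\alpha_{K-1}$ and $\Pi=\alpha/\alpha_{K-1}$. Hence $\mu-2$ divides $G_0,G_1,W_1,W_2$. A tilde will denote the quotient by $\mu-2$.

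**Lemma 3.** *For large $\alpha$ and then small $\varepsilon$, each of the following pairs is coprime:* (a) $\tilde G_0,\ \mu\tilde G_1$; (b) $TB,\ W_1$; (c) $\tilde W_1,\ \tilde W_2$.

*Proof.* (a) We have $\mu\tilde G_1=(\mu+\alpha_1)\Xi$. At a zero of $\Xi$, the value of $G_0$ is $-1$ or $-1-\varepsilon$. At $\mu=-\alpha_1$ and $\varepsilon=0$, we have $|G_0|\to\infty$ as $\alpha\to\infty$.

(b) First take $\varepsilon=0$. Then $T=1$, $\theta\alpha_K=1-\alpha$, and
$$B=(1-\alpha)\alpha_K-\tfrac\mu2(\alpha+K\sigma)-\tfrac{\mu^2}4.\tag{8}$$
Put $\sigma=\sqrt{2\alpha}\,x$ and let $\alpha\to\infty$. Coefficientwise,
$$\alpha^{-2}B\to-(1+x^2+x^4),\qquad\alpha^{-K}W_1\to-x^{4K-6}(1+2x^4).$$
The limits are coprime and $B$ has degree four. So $B,W_1$ are coprime for large $\alpha$.

Fix such an $\alpha$, and suppose that $TB,W_1$ have common zeros along a sequence $\varepsilon\to0$. These zeros must tend to infinity, where $G_0/G_1\to-1/2$. The equation $W_1=0$ gives $\mu T\to\alpha-1$. In particular $T\ne0$, and $J\to\infty$ by its definition. But $B=0$ forces $J$ to stay bounded, a contradiction.

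(c) At a common zero, $TB\ne0$ by (b). Insert the polynomial solution into (7) and divide by $\mu-2$. This gives $\tilde G_0=\tilde G_1=0$ there, contradicting (a). ∎

By (b), the system (7) has rank two for every $\sigma$. Every mode therefore satisfies, for some scalar $\psi$,
$$(\zeta,y_1,y_2)=(TB,W_1,W_2)\psi,\qquad\sigma u+y_0=\Delta\psi.\tag{9}$$
To find $\Delta$, note that (5) gives $\sigma u+y_0=(\sigma+\alpha_K/K)\varphi-\Pi\zeta/K$. Then (6) gives
$$K\Delta=M\Big(1+\frac{K\sigma}{\alpha_K}\Big)T(\Xi B-W_1)-\Big(1+\varepsilon+\frac{\varepsilon K\sigma}{\alpha_K}\Big)\Pi\,TB .$$

We need two properties of $\Delta$. First, $\Delta=(\sigma+1)TB/\alpha_{K-1}$ when $\mu=2$. Using (8),
$$\Delta(-1)=0,\qquad\lim_{\varepsilon\to0}\Delta(2)=-\frac{3(\alpha^2+\alpha K+K+1)}{\alpha_{K-1}}.\tag{10}$$
Second, at $\sigma=x/\varepsilon$ the first term of $K\Delta$ is $O(\varepsilon^{1-4K})$. Since $K$ is even, as $\varepsilon\to0$ we get, coefficientwise,
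$$\varepsilon^{4K}\Delta(x/\varepsilon)\to c_0\,x^{4K}(1+Kx/\alpha_K)^3,\qquad c_0=-\frac1{4^KK\alpha_1\cdots\alpha_{K-1}}.\tag{11}$$
The formula for $\Delta$ and (11) show that $\deg\Delta=4K+3$.

### 3.3. A stabilizing feedback

**Lemma 4.** *Let $L=4K$ and $Q=(\sigma-\frac12)^{2L}$. For large $\alpha$ and then small $\varepsilon$, there are real polynomials $S_1,S_2$ of degree at most $2L$ in $\sigma$, with $S_2$ a polynomial in $\mu$, such that*
$$P=Q\Delta-S_1W_1-S_2W_2$$
*is stable.*

*Proof.* Put $D=2L+4K$. For $\rho>0$, let $C_\rho$ be the cubic quotient in the Euclidean division of $Q\Delta$ by $H_\rho=(\sigma+1)^{D-1}(\sigma+\rho)$. By (11),
$$C_\rho(x/\varepsilon)\to c_0(1+Kx/\alpha_K)^3\qquad(\varepsilon\to0),$$
locally uniformly in $\rho$. Thus $H_\rho C_\rho$ is stable for small $\varepsilon$, and its value at $\sigma=2$ tends to $c_03^{D-1}(2+\rho)$.

By (10), for large $\alpha$ the limit of $Q(2)\Delta(2)/c_0$ exceeds $3^D$. For small $\varepsilon$, the intermediate value theorem therefore gives a stable $P=H_\rho C_\rho$ with $P(2)=Q(2)\Delta(2)$. Both $P$ and $Q\Delta$ vanish at $-1$. Hence
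$$Q\Delta-P=(\mu-2)\,\Omega,\qquad\deg\Omega\le D-3 .$$

Now work in the algebra $\mathbb R[\sigma]/(\tilde W_1)$, which has dimension $4K-3$. In it,
$$T\,\mu\tilde G_1=2\theta\alpha_K\tilde G_0 .$$
By Lemma 3(a), $\mu\tilde G_1$ is invertible. In a finite-dimensional algebra, the inverse of an element is a polynomial in that element. So $T$, and hence $\sigma$, is a polynomial in $\mu$.

Thus $\mu$ generates the algebra. By Lemma 3(c), we can solve $S_2\tilde W_2\equiv\Omega$ with $S_2$ a polynomial in $\mu$ of degree less than $4K-3$. Then $S_1=(\Omega-S_2\tilde W_2)/\tilde W_1$ is a polynomial of degree at most $2L$. ∎

Fix $\alpha$ and $\varepsilon$, and put $S=S_1Y_1+S_2Y_2$. Small changes of $S_1,S_2$ within the stated classes preserve the degree and the stability of $P$. We may therefore assume:

* $S(0)$ is not a multiple of $(1+\varepsilon\theta)Y_1-\varepsilon\theta Y_2$;
* $S_2\ne0$ at $\sigma=\frac12$;
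* the first-order Taylor polynomial of $(\sigma-1)S_1$ at $\frac12$ is nonzero at $\sigma=\pm\frac12$.

Next replace $Q$ by $\prod_{l=1}^LQ_l$, where $Q_l=(\sigma-\frac12)^2-d_l$ and the $d_l>0$ are small and distinct. The polynomial $P$ remains stable. Partial fractions give
$$\frac SQ=g+\sigma\sum_{l=1}^L\frac{n_l(\sigma)}{Q_l(\sigma)},\tag{12}$$
where $g=S(0)/Q(0)$ and each $n_l$ is affine with values in $\operatorname{span}(Y_1,Y_2)$. We use this $g$ in the main bond.

Modulo $Q_l$, both $\mu$ and $Q/Q_l$ are nonzero constants, and $1/\sigma\equiv(\sigma-1)/\mu$. So $n_l$ is a nonzero multiple of the remainder of $(\sigma-1)S$ modulo $Q_l$. Its $Y_2$-component is a nonzero multiple of $\sigma-1$. We can therefore write
$$n_l=\rho_l\hat n_l,\qquad\rho_l\ne0,\qquad\hat n_l(\sigma)\cdot c_h=1-\sigma .$$
As $\max_l d_l\to0$, all the $\hat n_l$ converge to one affine function, whose $Y_1$-component is nonzero at $\pm\frac12$.

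### 3.4. Realizing the feedback by relays

We use one relay for each term of the sum in (12). We often omit its index $l$.

**Parameters.** Let $\|\cdot\|$ be the norm on $\operatorname{span}(Y_1,Y_2)$ for which $Y_1,Y_2$ are orthonormal. Consider the quadratic equation in $\eta$
$$\|\hat n(\tfrac12-\eta)\|^2=4\hat\tau^2\eta(1-\eta).\tag{13}$$
Write its left side as $b_0+b_1\eta+b_2\eta^2$. These coefficients are bounded, and $b_0$ is bounded away from zero.

Choose $\hat\tau>0$ by $4\hat\tau^2=b_0/d_l-b_2$. The roots then satisfy $\eta_1\eta_2=d_l$, and they tend to $0$ and $1$ as $d_l\to0$. For small $d_l$ they are therefore real and distinct. Order them so that $\lambda=8\rho_l/(\eta_2-\eta_1)$ is positive, and put
$$\Gamma_1=\hat n(\tfrac12-\eta_1),\qquad\Gamma_2=-\hat n(\tfrac12-\eta_2).$$
Fix the $d_l$ so small that every $\Gamma_i$ has a nonzero $Y_1$-component.

**The metric.** The three covectors $-k/2K$, $k_K/2K$ and $-\gamma_0$ lie in the affine plane $Y_0+\operatorname{span}(Y_1,Y_2)$. By our assumption on $S(0)$ they are not collinear. Let $Y_c$ and $R$ be the center and radius of the circle through them.

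For small $\delta>0$, define a Euclidean norm on covectors by
$$|xY_c+\Gamma|^2=\frac{x^2+\delta^2\|\Gamma\|^2}{4K^2(1+\delta^2R^2)},\qquad\Gamma\in\operatorname{span}(Y_1,Y_2).$$
Then $|k|=|k_K|=1$ and $|\gamma_0|=1/2K$.

For $j<K$, scale $k_j$ to unit length, and adjust $m_j$, $c_j$ and the side strength according to §3.1. By (4), this does not change the linearization when it is written in terms of the lane functionals $k_e\cdot(w_a-w_b)$ and the velocity differences across bonds.

**The relay.** Put $\tau=\hat\tau\delta$. Give both bonds of the relay the strength $\Lambda=\lambda\tau\Lambda_0$. Give the relay the mass $2\tau\Lambda$ and the velocity
$$c_l=\frac{c_h+c_o}{2(1-\tau)} .$$
The forces on the relay then balance. The velocity differences across its two bonds are
$$\xi_1=c_h-c_l=\tfrac12\xi-\tau c_l,\qquad\xi_2=c_l-c_o=\tfrac12\xi+\tau c_l .$$
Let $m'=\Lambda\tau/(1-\tau)$. The relay exerts the force $m'c_h-\frac12(\Lambda+m')\xi$ on $h$, and the force $m'c_o+\frac12(\Lambda+m')\xi$ on $o$. For each relay, decrease $m_h$ and $m_o$ by $m'$, and decrease the strength of the main bond by $\frac12(\Lambda+m')$. All force balances of §3.1 then hold exactly.

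We seek the normals of the two bonds in the form
$$\gamma_i=(2\eta_i-1)Y_c+\tau^{-1}\Gamma_i^\delta,\qquad\Gamma^\delta_i\in\operatorname{span}(Y_1,Y_2).$$
The equilibrium conditions $\gamma_i\cdot\xi_i=-1$ read
$$\Gamma_1^\delta\cdot c_l=\eta_1+\tfrac12+O(\delta),\qquad\Gamma_2^\delta\cdot c_l=-\eta_2-\tfrac12+O(\delta).$$
Since $Y_1\cdot c_l=0$, they determine the $Y_2$-components, and these converge to those of $\Gamma_i$.

The conditions $|\gamma_i|=1/2K$ read
$$\|\Gamma_i^\delta\|^2=4\hat\tau^2\eta_i(1-\eta_i)+\tau^2R^2 .$$
By (13) and the nonvanishing of the $Y_1$-components of $\Gamma_i$, we can solve them for the $Y_1$-components, with $\Gamma_i^\delta\to\Gamma_i$. We now have an exact equilibrium, and all normals have the lengths required for $\kappa=2K$. Also $\gamma_1\cdot\xi_2=2\eta_1$ and $\gamma_2\cdot\xi_1=2\eta_2$.

**Stability.** We use the following fact. Suppose $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ are matrices that converge as $\delta\to0$, and that the limits of $\mathsf D$ and $\mathsf A-\mathsf B\mathsf D^{-1}\mathsf C$ are stable. Then the system
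$$\mathsf x'=\mathsf A\mathsf x+\mathsf B\mathsf y,\qquad\delta\mathsf y'=\mathsf C\mathsf x+\mathsf D\mathsf y\tag{14}$$
is stable for small $\delta$. Indeed, an eigenvalue with $\operatorname{Re}\sigma\ge0$ is an eigenvalue of the uniformly bounded matrix $\mathsf A+\mathsf B(\delta\sigma-\mathsf D)^{-1}\mathsf C$. Letting $\delta\to0$ along a subsequence gives a contradiction.

Let $q_0$ be the perturbation of the logarithmic strength of the main bond. Write those of the two relay bonds as $q_1/\tau$ and $q_2/\tau$. Write the perturbation of $w_l-\frac12(w_h+w_o)$ as
$$x=X_1\xi_1/\tau+X_2\xi_2/\tau+X_3E_2 .$$
Bounded vectors have bounded coordinates in this basis, because $\xi,c_h,E_2$ are linearly independent. The linearized relay equations are
$$\tau(x'-x)=-x+\frac{q_1\xi_1-q_2\xi_2}{2\tau}-\frac\tau2(f_h+f_o),$$
$$q_1'=\tau\gamma_1\cdot(\tfrac z2-x),\qquad q_2'=\tau\gamma_2\cdot(\tfrac z2+x).$$
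As $\delta\to0$, the perturbations of the relay's forces on $h$ and $o$ converge to
$$-\tfrac12\lambda\Lambda_0(q_1-X_1-X_2)\xi\qquad\text{and}\qquad\tfrac12\lambda\Lambda_0(q_2+X_1+X_2)\xi .$$
So the full linearization has the form (14). Its fast equations are
$$\tau X'=-X+\tfrac12(q_1,-q_2,0)+O(\delta),$$
where $O(\delta)$ is a linear expression with coefficients of that size. The fast block is stable.

In the reduced system, $X=\frac12(q_1,-q_2,0)$. Each relay then obeys
$$q_1'=\tfrac12q_1+\eta_1q_2+\tfrac12\Gamma_1\cdot z,\qquad q_2'=\eta_2q_1+\tfrac12q_2+\tfrac12\Gamma_2\cdot z.\tag{15}$$
The rest of the reduced system is that of §3.2, with
$$u=q_0+\sum_lu_l,\qquad q_0'=\gamma_0\cdot z,\qquad u_l=\tfrac\lambda4(q_1+q_2).$$

Consider a mode of the reduced system with $\operatorname{Re}\sigma\ge0$. From (15) and linear interpolation,
$$Q_lu_l=\tfrac\lambda8\big[(\sigma-\tfrac12+\eta_2)\Gamma_1+(\sigma-\tfrac12+\eta_1)\Gamma_2\big]\cdot z=n_l(\sigma)\cdot z .$$
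By (12), $Q\,(\sigma u+y_0)=S\cdot z$. By (9) this says $P(\sigma)\psi=0$, so $\psi=0$.

It follows that $y_1,y_2,\varphi$ and all $p_j,\pi_j$ vanish. The lane equations in (3) show that the velocity perturbation is annihilated by every lane functional. Summing over the stack lanes gives $k\cdot z=0$. Hence $z=0$, $u=0$, and the velocity perturbation is zero modulo $\mathcal R$.

At most one of the numbers $\sigma,Q_1(\sigma),\dots,Q_L(\sigma)$ vanishes. So at most one among $q_0$ and the relay pairs $(q_1,q_2)$ is nonzero. Since $u=0$, we get $q_0=0$ and $q_1+q_2=0$ for every relay. As $\eta_1\ne\eta_2$, (15) forces $q_1=q_2=0$.

The reduced system is therefore stable, and so is the equilibrium for small $\delta$.

### 3.5. Completion of the proof

Choose orthonormal coordinates to identify our space with $\mathbb R^3$.

If $n\ge4$, take a small $\delta'>0$ and embed the velocities $U/\delta'$ and $c/\delta'$ in $\mathbb R^3\times\{0\}\subset\mathbb R^n$. Multiply all normals by $\delta'$. Then add fourth components to make the lane normals of length $1$ and the bond normals of length $1/\kappa$.

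The old linearization is the restriction of the new one to an invariant subspace. The $2K-1$ lane conditions are already independent on the first three components. So the quotient by this subspace consists of the last $n-3$ velocity components, modulo families constant on groups.

In these components there is no lane force, and the equations are
$$z'=\big(1-\Lambda_0(1+1/\varepsilon)\big)z+O(\delta),\qquad\tau x'=-x+O(\delta).$$
Since $\Lambda_0>1$, they are stable for small $\delta$ by (14).

Finally, in either case, perturb to a finite $m_*$ and to lane normals satisfying condition 2, and project $U$ onto the new space $\mathcal R$. The stable equilibrium persists. ∎

## 4. Placing the agents

Apply Proposition 2 with
$$\kappa=2^{1+1/\beta}.$$
When $n=3$, the hypothesis on $\beta$ says exactly that $\kappa=2K$.

For $x\in\mathbb T^n$, the quantities $k\cdot x$ and $k_j\cdot x$ are defined modulo positive periods $P$ and $P_j$. The *separating normal* of two groups is $k_j$ for the pair $\{j,*\}$, and $k$ for every other pair.

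Given a partition of the agents into bodies, put $\varrho_i^0=N$ in the Cucker–Smale model. In the Motsch–Tadmor model, put $\varrho_i^0=\sum_{j\in a}\phi(|x_i-x_j|)$ for $i\in a$. The mass of the body $a$ is $\sum_{i\in a}\varrho_i^0$.

**Lemma 5.** *For small $r_0$ and then large $N$, there are a configuration $x^\circ$, a partition into bodies, and a designated pair $i\in a$, $j\in b$ for each contact $(a,b)$, with the following properties.*

1. *Each body is connected under the relation $|x_i^\circ-x_j^\circ|<r_0$.*
2. *The designated pair of a bond has $x_j^\circ-x_i^\circ=r_0\kappa\gamma_e$. All other pairs in different bodies of one group are more than $r_0$ apart.*
3. *The designated pair of a lane has $k_e\cdot(x_j^\circ-x_i^\circ)\equiv r_0$. All other pairs in different groups are more than $r_0$ apart in the circle coordinate given by their separating normal.*
4. *With the masses of these bodies, (3) has a stable equilibrium.*

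*Proof.* Represent the body $*$ by a segment $I$ of length less than $\min_jP_j/3$, on which no function $k_j\cdot x$ is constant. Put $b_j=\min_Ik_j\cdot x$. Group $j$ will lie in the convex region
$$\Omega_j=\Big\{x\in\mathbb R^n:\ \tfrac{j-1}KP<k\cdot x<\tfrac jKP,\quad b_j-\tfrac13P_j<k_j\cdot x<b_j\Big\},$$
apart from finitely many tips on its faces.

For each lane, give each of its bodies other than $*$ a short segment that enters its region perpendicularly from an interior point of a face. For a stack lane $(a,b)$, use the upper $k$-face for $a$ and the lower $k$-face for $b$. For a side lane, use the face $k_j\cdot x=b_j$.

For each bond $(a,b)$, choose a short segment in $\Omega_K$ with direction $\gamma_e$. Give its first half to $a$ and its second half to $b$. Choose all these segments disjoint in the torus.

Join the free ends of the segments of each body by polygonal paths within its region. Since $n\ge3$, general position lets us ensure that, in the torus, the paths avoid the other bodies and meet the segments only at their free ends.

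Now remove an open piece of length $r_0$ from the middle of each bond segment. For each lane $(a,b)$, shorten the segment of $a$ by $r_0$ at the face. Place agents along the resulting bodies with gaps less than $r_0$, with exactly one agent at each tip, including the ends of $I$. For small $r_0$, compactness gives properties 1–3.

Finally, add $N_a$ further agents at one non-tip agent of each body $a$. As $N_a\to\infty$, the mass of $a$ is asymptotic to $NN_a$ in the first model and to $\phi(0)N_a^2$ in the second. For all large $N$, we can thus approximate the mass ratios of Proposition 2 closely enough to obtain property 4. ∎

Fix this configuration. Denote the network velocity by $U^\circ$, identify the quotient by $\mathcal R$ with $\mathcal R^\perp$, and denote the stable equilibrium by $Z^\circ=(\log A^\circ,\log\Lambda^\circ,w^\circ)$.

## 5. The equations in logarithmic time

Since (1) is autonomous, we may start at a large time $t_0=e^{s_0}$. Put $s=\log t$, write $'=d/ds$, and define
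$$\ell=\frac{r_0}{2\beta}(2s)^{-1-1/\beta}.$$
Note that $\int^\infty\ell\,ds<\infty$. All constants below are independent of $s_0$.

For now we assume that the only interacting pairs are the designated pairs and pairs within a body. This is verified at the end of §6.

**Contact variables.** Put $\mathcal E(d)=\exp(-d^{-\beta})$ for $d>0$, and $\mathcal E(d)=0$ otherwise. For the designated pair of a bond, write
$$x_j-x_i=r_0\sqrt{1-d_e}\;\nu_e,\qquad|\nu_e|=1 .$$
Its interaction coefficient is $\mathcal E(d_e)$.

For a lane, let $\mathbb T_e$ be the $(n-1)$-dimensional subtorus tangent to $k_e^\perp$, and write
$$x_j-x_i=r_0\sqrt{1-d_e}\;k_e+\vartheta_e,\qquad\vartheta_e\in\mathbb T_e .$$
Its interaction coefficient is $\mathcal E(d_e-|\vartheta_e|^2/r_0^2)$. We write this as $\Phi_e(d_e)(1+\Theta_e)$, where $\Theta_e$ has mean zero in $\vartheta_e$. For small $d$,
$$\Phi_e(d)=C_e\int_0^d\mathcal E(d-y)\,y^{(n-3)/2}\,dy .$$

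For every $i\ge0$, as $d\to0$,
$$\Phi_e^{(i)}(d)\sim \tilde C_e\,(\beta d^{-1-\beta})^i\,d^{(1+\beta)(n-1)/2}\,\mathcal E(d),\tag{16}$$
with $\tilde C_e>0$ independent of $i$. To see this, substitute $y=d^{1+\beta}z/\beta$. Then $\mathcal E(d-y)/\mathcal E(d)$ tends to $e^{-z}$, and is at most $e^{-z}$ by convexity. Also $|\mathcal E^{(i)}(d-y)|\le Cd^{-i(1+\beta)}\mathcal E(d)e^{-z/2}$. Dominated convergence gives (16).

Define
$$A_e=t^2\Phi_e(d_e)/\ell\quad\text{for lanes},\qquad\Lambda_e=t\,\mathcal E(d_e)\quad\text{for bonds}.$$
When these lie in a compact subset of $(0,\infty)$ and $s$ is large, they determine $d_e$ smoothly. We have $d_e^{-\beta}\sim2s$ for lanes and $d_e^{-\beta}\sim s$ for bonds. Every derivative of $d_e$ and of $\Theta_e$ in the variables $(\log A,\log\Lambda,\vartheta,s)$ is bounded by a power of $s$.

By (16) with $i=0,1,2$, and the explicit form of $\mathcal E$,
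$$\frac{2\ell}{r_0}\sqrt{1-d_e}\,\frac{\Phi_e^{(1)}}{\Phi_e}(d_e)\to1\quad\text{(lanes)},\qquad\frac{2\ell}{r_0}\sqrt{1-d_e}\,\frac{\mathcal E^{(1)}}{\mathcal E}(d_e)\to\frac1\kappa\quad\text{(bonds)}.\tag{17}$$
The convergence holds in $C^1$ with respect to the logarithmic strengths.

**Body variables.** Let $y$ be the class of $x-x^\circ$ modulo translations of the individual bodies, and let $\eta=t^{3/2}\dot y$. The weights $\varrho_i^0$ and the masses $m_a$ are smooth functions of $y$. Put $V_a=m_a^{-1}\sum_{i\in a}\varrho_i^0v_i$, and decompose
$$V=U+\frac\ell t\,w,\qquad U\in\mathcal R,\quad w\in\mathcal R^\perp .$$
For $i\in a$ we then have
$$v_i=U_a+\frac\ell t\,w_a+t^{-3/2}\,\mathsf P_i(y)\eta,\tag{18}$$
where $\mathsf P_i$ is a smooth matrix.

Set $Z=(\log A,\log\Lambda,w)$, $X=(Z,\nu,y)$ and $\nu_e^\circ=\kappa\gamma_e$. Choose an inner product on the $Z$-space in which the linearization of (3) at $Z^\circ$ is negative definite. For a small fixed $\rho$, we work in the region
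$$\mathcal D:\qquad|Z-Z^\circ|\le\rho,\qquad|\nu-\nu^\circ|,\ |y|,\ |U-U^\circ|\le\rho^2,\qquad|\eta|\le1 .$$
We use two kinds of remainder on $\mathcal D$.

* $\mathcal O(t^{-c})$ is a smooth function of $(X,U,\eta,\vartheta,s)$ that is bounded by $s^Ct^{-c}$ together with its first derivatives in $(X,U,\eta,\vartheta)$.
* $o_1$ is a function of $(X,U,s)$ alone that tends to zero in $C^1_{X,U}$ as $s\to\infty$.

**The equations.** Forces within a body are $\mathcal O(t^{-3/2})$ and cancel in pairs. Contact forces are $\mathcal O(t^{-2})$. Also $\varrho_i-\varrho_i^0=\mathcal O(t^{-1})$ and $\dot\varrho_i^0=\mathcal O(t^{-3/2})$. Hence $m_a\dot V_a$ is the sum of the contact forces on $a$, up to $\mathcal O(t^{-5/2})$. By (18),
$$\frac{t^2}\ell m_a\dot V_a=\sum_{\text{lanes}}A_e(1+\Theta_e)(U_b-U_a)+\sum_{\text{bonds}}\Lambda_e(w_b-w_a)+\mathcal O(t^{-1/2}).$$
On the other hand,
$$\frac{t^2}\ell\dot V=\frac t\ell U'+w'-(1-\ell'/\ell)w .$$
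For a lane, $\dot d_e=\frac2{r_0}\sqrt{1-d_e}\,k_e\cdot(v_i-v_j)$. For a bond the same formula holds with $\nu_e$ in place of $k_e$, and
$$\dot\nu_e=\frac{(I-\nu_e\otimes\nu_e)(v_j-v_i)}{r_0\sqrt{1-d_e}} .$$
Combining these formulas with (17) and (18), we obtain
$$\begin{aligned}X'&=F(X,U)+o_1+\sum_e\Theta_eH_e+\mathcal O(t^{-1/2}),\\ U'&=t^{-1}\Big(o_1+\sum_e\Theta_e\hat H_e+\mathcal O(t^{-1/2})\Big),\\ \eta'&=\tfrac32\eta-t\,\mathsf L(y)\eta+\mathcal O(t^{1/2}),\\ \vartheta_e'&=t\,\omega_e(U)+J_e(X,\eta,s).\end{aligned}\tag{19}$$
The terms have the following meanings.

* The $Z$-component of $F$ is the vector field (3), with $\gamma_e=\nu_e/\kappa$ and masses $m_a(y)$. Its other components vanish.
* $H_e$ and $\hat H_e$ are smooth functions of $(X,U,s)$, bounded with all their derivatives.
* $\omega_e(U)=U_b-U_a\in k_e^\perp$, and $J_e$ is bounded in $C^1$.
* $\mathsf L(y)$ is the weighted graph Laplacian within the bodies, acting modulo their translations.

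By Lemma 5(1), $\mathsf L(0)$ is symmetric and positive definite for the inner product induced by the weights $\varrho_i^0$ at $y=0$. We use this inner product for $\eta$. For small $\rho$, $\mathsf L(y)$ is uniformly coercive on $\mathcal D$.

The same formulas give
$$|\nu'|+|y'|\le C\ell+s^Ct^{-1/2},\qquad|U'|\le s^Ct^{-1}.\tag{20}$$
Our variables are redundant. We regard (19) as a closed system in which they are all independent.

## 6. Averaging and positive measure

The terms $\Theta_e$ oscillate rapidly unless $\omega_e(U)$ is near a further resonance. We first delete their resonant Fourier modes. We then show that, for a set of data of positive measure, this deletion has no effect.

### 6.1. A modified system

Let $\epsilon=1/(10n)$. Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Expand $\Theta_e=\sum_{m\ne0}\Theta_{e,m}e^{im\cdot\vartheta_e}$ over the dual lattice of $\mathbb T_e$.

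In the two displayed sums of (19), replace $\Theta_e$ by
$$\Theta_e^\sharp=\sum_{m\ne0}\Theta_{e,m}e^{im\cdot\vartheta_e}\big[1-\chi(t^{-\epsilon}|m|)\,\chi(t^{1/10}m\cdot\omega_e)\big].$$
Leave all other terms unchanged. We call the result the *modified system*. The bounds (20) still hold for it.

Define
$$\Psi_e=\sum_{m\ne0}\Theta_{e,m}e^{im\cdot\vartheta_e}\,\chi(t^{-\epsilon}|m|)\,\frac{1-\chi(t^{1/10}m\cdot\omega_e)}{i\,m\cdot\omega_e}.$$
For every $q$, the coefficients $\Theta_{e,m}$ and their derivatives up to order two are bounded by $s^{C_q}|m|^{-q}$. So the modes with $|m|\ge t^\epsilon$ contribute $\mathcal O(t^{-1})$, and
$$\Theta_e^\sharp=\omega_e\cdot\nabla_{\vartheta_e}\Psi_e+\mathcal O(t^{-1}).$$
The derivatives of $\Psi_e$ up to order two, including those in $s$, are bounded by $s^Ct^{3/10}$. The first derivatives of $\Theta_e^\sharp$ are bounded by $s^Ct^{1/10}$.

Put
$$\tilde X=X-t^{-1}\sum_e\Psi_eH_e,\qquad\tilde U=U-t^{-2}\sum_e\Psi_e\hat H_e .$$
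Differentiate these along the modified system. The term $t\omega_e$ in $\vartheta_e'$ cancels the oscillating sums. All other new terms are $\mathcal O(t^{-3/5})$ in the first equation and $\mathcal O(t^{-8/5})$ in the second. Thus
$$\begin{aligned}\tilde X-X&=\mathcal O(t^{-1/2}),&\qquad\tilde X'&=F(X,U)+o_1+\mathcal O(t^{-1/2}),\\ \tilde U-U&=\mathcal O(t^{-3/2}),&\tilde U'&=t^{-1}o_1+\mathcal O(t^{-3/2}).\end{aligned}\tag{21}$$

Let $\mathcal D_0$ be the interior of the region obtained by halving every radius in $\mathcal D$. Let $\mathcal B=\{U\in\mathcal R:|U-U^\circ|<\rho^2/2\}$.

**Lemma 6.** *Let $\rho$ be small and then $s_0$ large. Every solution of the modified system that starts in $\mathcal D_0$ stays in $\mathcal D$. Moreover, for fixed initial values of $(X,\eta,\vartheta)$,*
$$\Big\|\frac{\partial U(s)}{\partial U(s_0)}-I\Big\|\le\frac12\qquad\text{for all }U(s_0)\in\mathcal B,\ s\ge s_0.\tag{22}$$

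*Proof.* While the solution is in $\mathcal D$, (20) shows that $\nu,y,U$ change by $o(1)$ as $s_0\to\infty$. Coercivity gives $|\eta|'\le-ct|\eta|+s^Ct^{1/2}$, so $|\eta|\le1/2$.

On the sphere $|\tilde Z-Z^\circ|=3\rho/4$, equation (21) gives
$$|\tilde Z-Z^\circ|'\le-c\rho+C\rho^2+o(1)<0 .$$
Since $\tilde Z-Z=o(1)$, the solution cannot reach the boundary of $\mathcal D$.

Let $\partial$ denote differentiation with respect to $U(s_0)$ in a unit direction. Initially $\partial X$, $\partial\eta$ and $\partial\vartheta$ vanish. Consider the maximal interval on which
$$|\partial U|\le2,\qquad|\partial X|,\ |\partial\eta|\le t^{3/4},\qquad|\partial\vartheta|\le t^{9/8}.\tag{23}$$
On this interval, applying $\partial$ to a term $\mathcal O(t^{-c})$ gives a quantity bounded by $s^Ct^{9/8-c}$.

At the reference point, $D_XF$ is block triangular, with one stable diagonal block and one zero diagonal block. So there is an inner product in which its quadratic form is at most $\frac14|\cdot|^2$. For small $\rho$ and large $s_0$, (21) gives, in that norm,
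$$|\partial\tilde X|'\le\tfrac12|\partial\tilde X|+s^Ct^{5/8}.$$
Hence $|\partial X|\le s^Ct^{5/8}$.

The last two equations of (19) now give
$$|\partial\eta|'\le-ct|\partial\eta|+s^Ct^{13/8},\qquad|\partial\vartheta|'\le Ct .$$
So $|\partial\eta|\le s^Ct^{5/8}$ and $|\partial\vartheta|\le Ct$.

Finally, (21) gives
$$|\partial\tilde U'|+|\partial\tilde U-\partial U|\le s^Ct^{-3/8}.$$
This bound is integrable in $s$, so $\partial U(s)-\partial U(s_0)=o(1)$ uniformly in $s$. For large $s_0$, every bound in (23) has been strictly improved. The interval is therefore infinite, and (22) follows. ∎

### 6.2. Excluding resonances

**Lemma 7.** *Let $s_0$ be large, and fix initial values of $(X,\eta,\vartheta)$ allowed by $\mathcal D_0$. For at least half of the $U(s_0)\in\mathcal B$, in measure, the modified solution solves (19) for all $s\ge s_0$.*

*Proof.* Each linear map $\omega_e:\mathcal R\to k_e^\perp$ is onto. For a side lane, prescribe its relative velocity and solve for the other groups, using the independence of $k$ and $k_j$. For the stack lane between groups $i$ and $j$, the image contains $k^\perp\cap k_i^\perp$ and $k^\perp\cap k_j^\perp$. These span $k^\perp$, since $k,k_i,k_j$ are independent.

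Put $t_q=2^qt_0$. Suppose that $\Theta_e^\sharp\ne\Theta_e$ on the solution at some time $t\in[t_q,2t_q]$. By (20), $U$ changes by at most $t_q^{-1/2}$ on this interval. Its value at time $t_q$ therefore satisfies
$$|m\cdot\omega_e(U)|\le Ct_q^{-1/10}\qquad\text{for some }0<|m|\le4t_q^\epsilon .$$
By surjectivity of $\omega_e$, the set of such $U$ with $|U-U^\circ|\le\rho^2$ has measure at most
$$Ct_q^{(n-1)\epsilon-1/10}=Ct_q^{-\epsilon}.$$
By (22) and the convexity of $\mathcal B$, the map $U(s_0)\mapsto U(\log t_q)$ is injective, with Jacobian at least $2^{-\dim\mathcal R}$. The initial values to be excluded thus have total measure at most
$$C\sum_{q\ge0}t_q^{-\epsilon}\le Ct_0^{-\epsilon}.$$
For large $t_0$ this is less than half the measure of $\mathcal B$. ∎

### 6.3. Proof of Theorem 1

Start from the configuration $x^\circ$. For each contact $(a,b)$, move the designated agent of $a$ along the normal until the contact has its equilibrium strength at time $t_0$. These agents are distinct and belong to no other contact, and the displacements tend to zero as $t_0\to\infty$.

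For fixed positions, the map $v\mapsto(w,\eta,U)$ is a linear isomorphism. Take positions in a small open neighborhood of the displaced configuration, $(w,\eta)$ in a small neighborhood of $(w^\circ,0)$, and $U\in\mathcal B$. These data form a nonempty open subset of $\mathbb T^{nN}\times\mathbb R^{nN}$, and their coordinates lie in $\mathcal D_0$.

By Lemmas 6 and 7 and Fubini's theorem, for a subset of positive measure the solution of (19) stays in $\mathcal D$ forever. By uniqueness, this solution describes the true solution of (1) as long as no additional pair of agents interacts.

By Lemma 5, each additional pair initially has separation greater than $r_0$, with a margin independent of $t_0$. Within a group the separation is the distance. Between groups it is the distance in the separating circle coordinate. The component $U\in\mathcal R$ of the velocity changes neither kind of separation. By (18), each separation therefore changes by at most
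$$C\int_{s_0}^\infty\big(\ell+t^{-1/2}\big)\,ds .$$
This is smaller than the margin when $s_0$ is large. So no additional pair ever interacts.

By (20), $U$ converges to some $U^\infty$ with $|U^\infty-U^\circ|\le\rho^2$. By (18), $v_i\to U_a^\infty$ for every $i\in a$. The family $U^\infty$ is constant on each group, and for small $\rho$ its $K+1$ group values are distinct. ∎
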